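# On the level sets, local times and jumps of monotone Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the classical Markov process associated with a non-trivial monotone convolution semigroup, generated by the Pick function $A$. An integral test on $1/A$ decides, at every level $v$, whether $\{t\ge0: Y_t=v\}$ is trivial, discrete or perfect, and whether it is bounded. In the perfect case its law is identified and its Hausdorff and packing dimensions are computed. The Hausdorff dimension is also studied for all levels simultaneously. The semimartingale local time at $v$ is non-trivial exactly when the Lévy measure has an atom there. The number of jumps larger than $\varepsilon$ is asymptotically proportional to $1/\varepsilon$, so the jumps are never locally summable. No moment or regularity hypotheses are required.

## 0. Introduction

Monotone convolution of probability measures amounts to composition of their reciprocal Cauchy transforms [18]. A weakly continuous monotone convolution semigroup therefore corresponds to a flow $\partial_tF_t=A(F_t)$, $F_0(z)=z$, on the upper half-plane $\mathbb H$, where

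$$A(z)=-\gamma+\int_{\mathbb R}\Big(\frac1{y-z}-\frac y{1+y^2}\Big)\sigma(dy),\qquad \gamma\in\mathbb R,\quad\int\frac{\sigma(dy)}{1+y^2}<\infty. \tag{1}$$

Call $\sigma$ the Lévy measure. Each such flow determines a real Markov process $Y$, the classical version of a monotone Lévy process. This construction was developed by Biane [5], Letac and Malouche [17], Franz and Muraki [12] and, in full generality, Franz, Hasebe and Schleißinger [11]. The choices $A(z)=-1/z$, $A(z)=i$ and $A(z)=z/(1-z)$ give Azéma's martingale [2], the Cauchy process and the monotone Poisson process, respectively.

For the last of these, Belton [3] proved that $\{t:Y_t=1\}$ is non-empty, compact, perfect and Lebesgue null, with Hausdorff dimension $1/2$. He also proved that only the local time at $1$ is non-trivial and that the jumps are not locally summable. His argument uses an explicit description of the paths and a martingale, found by Émery, which is a time change of Azéma's. For general $A$ the Feller property and the generator are known ([11]; see also [1]), and Wang [21] has studied the ergodic theory of the related iterations. No general description of the level sets, local times or jumps appears to be available.

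This article gives one for every $A$ with $\sigma\ne0$. (If $\sigma=0$ then $Y$ is a deterministic drift.) Let $B:=-1/A$, $\mathcal U_v:=\{t\ge0:Y_t=v\}$,

$$I_v(r):=\int_0^r\operatorname{Im}B(v+iy)\,\frac{dy}y\qquad\text{and}\qquad\alpha(v):=\liminf_{y\to0+}\frac{\log|B(v+iy)|}{\log y}.$$

After preparations in Sections 1 and 2, it is shown in Section 3 that there are exactly three possibilities.

- If $I_v(1)=\infty$ then $v$ cannot be reached from any other point.
- If $I_v(1)<\infty$ and $B(v+i0)\ne0$ then $v$ can be reached and $\mathcal U_v$ is discrete.
- If $I_v(1)<\infty$ and $B(v+i0)=0$ then $v$ can be reached and $\mathcal U_v$ is perfect.

In the last two cases $\mathcal U_v$ is bounded if and only if $I_v(\infty)<\infty$. In the last case Section 4 identifies $\mathcal U_v$ with the range of an explicit subordinator and shows that

$$\dim_H\mathcal U_v=\frac{\alpha(v)}{1+\alpha(v)}\le\frac12$$

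whenever $\mathcal U_v$ is non-empty. Section 5 treats all levels outside a single null set. Section 6 shows that the semimartingale local time at $v$ is $2\sigma(\{v\})$ times the occupation density. In Section 7 it is proved that

$$\varepsilon\,\#\{s\le t:|\Delta Y_s|>\varepsilon\}\to2\Theta_t\quad\text{as }\varepsilon\to0+,$$

where $\Theta$ is continuous and grows exactly on the closure of the set of jump times. Section 8 contains examples, including the process of [3], and two auxiliary results are placed in the appendices.

The classification is the monotone counterpart of the theorem of Kesten [15] and Bretagnolle [9] for classical Lévy processes, and the passage from resolvent densities to hitting times follows that theory. Here a differential equation for the resolvent takes the place of Fourier analysis. The model for Section 5 is Perkins's work on Brownian level sets [19]. The representing measure of $B$, which governs the test, has recently been used by Bracci, Contreras and Díaz-Madrigal [8] to describe boundary fixed points and discontinuities of holomorphic flows.

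### 0.1. Conventions

The process $Y$ has càdlàg paths, its filtration satisfies the usual conditions, and $\mathbb P_x$ is its law when started at $x$. Unless a starting point is named, "almost surely" refers to every $\mathbb P_x$. Since $Y-v$ is the process associated with $A(\cdot+v)$, proofs which concern a single level take $v=0$ and omit it from the notation. The letter $c$ denotes a positive constant which may change from line to line.

### 0.2. Notation

For $z\in\mathbb H$ let $f_z(x):=1/(x-z)$ and let $p_z:=\pi^{-1}\operatorname{Im}f_z$ be the Poisson kernel. The supremum norm is $\|\cdot\|$, $\operatorname{sgn}0:=0$ and $T_v:=\inf\{t>0:Y_t=v\}$. Divided differences are written as $g[x,y]:=(g(y)-g(x))/(y-x)$ and $g[x,x,y]:=\partial_xg[x,y]$.

## 1. The process $Y$

**Definition 1.1.** Let $A$ be as in (1), with $\sigma\neq0$. Then $Y$ is the conservative Feller process whose semigroup satisfies

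$$P_tf_z=f_{F_t(z)}\qquad\forall z\in\mathbb H,\ t\ge0$$

([11], Chapter 4). Its resolvent is denoted by $(U^q)_{q>0}$ and its generator by $\mathcal G$.

Since $\int P_tp_z\,dx=1=\int p_z\,dx$ for all $z$, Lebesgue measure is invariant. Thus $q\int U^qf\,dx=\int f\,dx$ if $f$ is non-negative or integrable.

**Remark 1.2.** Differentiating in $t$ gives $\mathcal Gf_z=A(z)f_z^2$, which is the case $f=f_z$ of the formula

$$\mathcal Gf(x)=\gamma f'(x)+\int\Big(f[x,x,y]+\frac{y}{1+y^2}f'(x)\Big)\sigma(dy) \tag{2}$$

from [11]. As $\mathcal G$ is closed, the Helffer–Sjöstrand representation extends (2) to $f\in C_c^\infty(\mathbb R)$. By localisation and [14], Theorem II.2.42, $Y$ is therefore a semimartingale with locally bounded drift coefficient, with $[Y]^c_t=\int_0^t\sigma(\{Y_s\})\,ds$, and whose jumps are compensated by the kernel

$$N(x,dy):=\mathbb 1_{y\ne x}\frac{\sigma(dy)}{(y-x)^2}. \tag{3}$$

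Here $x$ and $y$ are the positions before and after the jump.

**Remark 1.3.** The function $B$ maps $\mathbb H$ to itself, so

$$B(z)=\beta z+\operatorname{Re}B(i)+\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\nu(dx)$$

for some $\beta\ge0$ and some measure $\nu$. Hence

$$I_v(r)=\beta r+\int\frac{\arctan(r/|x-v|)}{|x-v|}\,\nu(dx).$$

Thus $I_v(1)<\infty$ if and only if $|x-v|^{-1}$ is locally $\nu$-integrable. In that case $I_v$ is concave and strictly increasing, with $I_v(0+)=0$.

**Remark 1.4.** The Schwarz–Pick inequality states that $|G'(z)|\le\operatorname{Im}G(z)/\operatorname{Im}z$ for any holomorphic $G:\mathbb H\to\mathbb H$. Consequently, if $z$ and $z'$ are at hyperbolic distance $d$ then

$$|B(z)|\le e^d|B(z')|\qquad\text{and}\qquad|B(z)-B(z')|\le(e^d-1)\operatorname{Im}B(z'). \tag{4}$$

In particular $|\alpha(v)|\le1$.

## 2. The resolvent

For $q>0$ let

$$R_q(z,x):=U^qf_z(x)=\int_0^\infty\frac{e^{-qt}\,dt}{x-F_t(z)}\qquad\text{and}\qquad S_q(z,x):=qR_q(z,x)-f_z(x).$$

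Note that $\operatorname{Im}R_q(z,\cdot)=\pi U^qp_z$ and $q|R_q|\le1/\operatorname{Im}z$.

**Lemma 2.1.** *If $x,v\in\mathbb R$ and $0<y\le r$ then*

$$\partial_zR_q=B(z)\,(f_z(x)-qR_q),\qquad|\partial_zR_q|\le2|B(z)|/\operatorname{Im}z, \tag{5}$$

$$|R_q(v+iy,x)|\le\frac1{qr}+\int_y^r|B(v+is)|\,\frac{ds}s, \tag{6}$$

$$|S_q(v+iy,x)|\le|S_q(v+ir,x)|+\int_y^r\frac{ds}{(x-v)^2+s^2}, \tag{7}$$

$$qU^qp_{v+iy}(x)\le1/|x-v|. \tag{8}$$

**Proof.** Since $\partial_zf_z=f_z^2$, it holds that $S_q=U^q\mathcal Gf_z=A(z)\partial_zR_q$, which gives (5).

If $G'+qBG=g$ on $\mathbb H$ then

$$G(v+iy)=G(v+ir)E(r)-i\int_y^rg(v+is)E(s)\,ds,\qquad E(s):=\exp\Big(iq\int_y^sB(v+i\eta)\,d\eta\Big),$$

and $|E|\le1$ because $\operatorname{Im}B>0$. Taking $G=R_q$ and $g=Bf_z$ gives (6). Taking $G=S_q$ and $g=-f_z^2$ gives (7). Letting $r\to\infty$ in (7) shows that $q|R_q|\le(1+\pi/2)/|x-v|$, whence (8). □

**Lemma 2.2.** *If $M:=\pi\sup_{y>0}U^qp_{v+iy}(v)$ is finite then $I_v(1/(qM))\le24M$.*

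**Proof.** Let $\rho(y):=R_q(iy,0)$ and $y_0:=1/(qM)$. By (5),

$$\rho'(y)=-\frac{B(iy)}y\,(1+iqy\rho(y)). \tag{9}$$

The Schwarz–Pick inequality gives $|\rho'(y)|\le M/y$, and $|\rho(y_0)|\le M$. Hence $|\rho(y)|\le M\log(ey_0/y)$ for $y\le y_0$. If $y\le y_0/8$ then it follows that $qy|\rho(y)|\le1/2$, so $|B(iy)|\le2M$ by (9). Integrating the imaginary part of (9) now yields

$$I(y_0/8)\le M+q\int_0^{y_0/8}|B(iy)\rho(y)|\,dy\le M+2M\int_0^{1/8}\log(e/s)\,ds\le3M.$$

Concavity of $I$ completes the proof. □

**Lemma 2.3.** *Suppose that $I_v(1)<\infty$.*

(i) *The limit $b=b(v):=\lim_{y\to0+}B(v+iy)$ exists and is real, and $|B(v+iy)-b|\le I_v(y)$.*

(ii) *As $\varepsilon\to0+$, the functions $U^qp_{v+i\varepsilon}$ converge boundedly, and uniformly if $b=0$, to a function $u^q=u^q_v$. The function $u^q+\frac b2\operatorname{sgn}(\cdot-v)$ is continuous.*

(iii) *If $r>0$ and $\kappa:=|b|+I_v(r)$ then*

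$$\|\pi u^q-\operatorname{Im}R_q(v+ir,\cdot)\|\le4\kappa+qr\kappa^2. \tag{10}$$

(iv) *If $\theta\in\,]0,\pi[$ then $U^qp_{v+\varepsilon e^{i\theta}}(x)\to u^q(x)+b(\frac12-\frac\theta\pi)\mathbb 1_{x=v}$ as $\varepsilon\to0+$.*

**Proof.** The first claim holds because $|B'(iy)|\le\operatorname{Im}B(iy)/y$, which is integrable at $0$.

Writing $B$ for $B(iy)$, equation (5) gives

$$\pi U^qp_{i\varepsilon}(x)=\operatorname{Im}R_q(ir,x)+q\int_\varepsilon^r\operatorname{Re}\big(BR_q(iy,x)\big)dy+\int_\varepsilon^r\frac{y\operatorname{Im}B-x\operatorname{Re}B}{x^2+y^2}\,dy. \tag{11}$$

On $]0,r]$ we have $|B|\le\kappa$ and, by (6),

$$|R_q(iy,x)|\le\frac1{qr}+\kappa\log\frac ry. \tag{12}$$

The second term on the right of (11) thus converges uniformly in $x$ and is bounded by $\kappa+qr\kappa^2$. The third is bounded by $(1+\pi/2)\kappa$. By (i), it too converges uniformly once $b\int_\varepsilon^rx(x^2+y^2)^{-1}dy$ has been added to it. This last expression converges boundedly to $b(\frac\pi2\operatorname{sgn}x-\arctan(x/r))$, and (ii) and (iii) follow.

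For (iv), integrate (5) along the circular arc from $i\varepsilon$ to $\varepsilon e^{i\theta}$. On this arc $B\to b$ uniformly, by (4), and $R_q=O(\log(1/\varepsilon))$, by (5) and (12). The integral of $BR_q$ therefore tends to $0$, while that of $Bf_z(x)$ tends to $-ib(\theta-\pi/2)\mathbb 1_{x=0}$. □

## 3. Three types of level

**Definition 3.1.** A level $v$ is *inaccessible* if $I_v(1)=\infty$. Otherwise it is *transversal* if $b(v)\ne0$ and *regular* if $b(v)=0$.

If $\alpha(v)>0$ then $v$ is regular. In particular, atoms of $\sigma$ are regular, since $|A(v+iy)|\ge\sigma(\{v\})/y$.

**Theorem 3.2.** *If $v$ is inaccessible then $\mathbb P_x(T_v<\infty)=0$ for all $x\ne v$. Under $\mathbb P_v$, the set $\mathcal U_v$ is an interval starting at $0$, whose length is exponentially distributed with rate*

$$\lambda=\lim_{y\to0+}|A(v+iy)|/y\in\,]0,\infty].$$

*(If $\lambda=\infty$ then $\mathcal U_v=\{0\}$.)*

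**Proof.** Let $\psi_q(x):=\mathbb E_x[e^{-qT}]$. By the strong Markov property,

$$U^qp_z(x)\ge\psi_q(x)\,U^qp_z(0). \tag{13}$$

Take $z=iy$. If $x\ne0$ then the left-hand side is bounded in $y$, by (8), whereas $U^qp_{iy}(0)$ is unbounded, by Lemma 2.2. Hence $\psi_q(x)=0$.

The Markov property at rational times now shows that $Y$ does not return to $0$ after $\inf\{t:Y_t\ne0\}$. Under $\mathbb P_0$ this holding time is exponential with some rate $\lambda$, so $m:=qU^q(0,\{0\})=q/(q+\lambda)$. As $z=iy\to0$, dominated convergence gives $zqR_q(z,0)\to-m$ and $z^2q\,\partial_zR_q(z,0)\to m$. By (5),

$$\frac{A(z)}z\,z^2q\,\partial_zR_q(z,0)=q\,(zqR_q(z,0)+1),$$

so $|A(iy)|/y\to q(1-m)/m=\lambda$. This limit is positive since $\sigma\ne0$. □

**Proposition 3.3.** *If $I_v(1)<\infty$ then $\mathcal U_v$ is almost surely Lebesgue null and*

$$\mathbb E_x[e^{-qT_v}]=\frac{u^q(x)-\frac12|b|\mathbb 1_{x=v}}{u^q(v)+\frac12|b|}\qquad\forall x\in\mathbb R,\ q>0. \tag{14}$$

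**Proof.** The first claim holds since $U^q(x,\{0\})\le\pi\varepsilon U^qp_{i\varepsilon}(x)\to0$.

Let $u^\pm:=u^q(0)\pm|b|/2$. These are the upper and lower limits of $u^q$ at $0$. If $b\ne0$ then $u^+>0$. If $b=0$ then Lemma B.1 and Fatou's lemma give $u^q(x)\ge\int_0^\infty e^{-qt}p_{w_t}(x)\,dt>0$ for all $x$, so again $u^+>0$.

Suppose that $x\ne0$. In (13) take $z=\varepsilon e^{i\theta}$, let $\varepsilon\to0$ and optimise over $\theta$. By Lemma 2.3(iv), $u^q(x)\ge\psi_q(x)u^+$. For the converse, let $\tau_n:=\inf\{t:|Y_t|<1/n\}$. As $p_{i\varepsilon}\to0$ uniformly outside $]-1/n,1/n[$, the strong Markov property gives

$$u^q(x)=\mathbb E_x[e^{-q\tau_n}u^q(Y_{\tau_n})]\le\mathbb E_x[e^{-q\tau_n}]\sup_{|y|\le1/n}u^q(y).$$

Quasi-left-continuity implies that $\tau_n\uparrow T$, so $u^q(x)\le\psi_q(x)u^+$.

It remains to treat $x=0$. Choose $t_n\downarrow0$ such that $\mathbb P_0(Y_{t_n}=0)=0$. The Markov property and the previous case give

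$$u^+\psi_q(0)=\lim_{n\to\infty}e^{-qt_n}\mathbb E_0[u^q(Y_{t_n})].$$

This is at least $u^-$, by Fatou's lemma. On the other hand, $e^{-qt}P_tU^qp_z\le U^qp_z$. Taking $z=\varepsilon e^{i\theta}$ and using Fatou's lemma with Lemma 2.3(iv) shows that each term of the sequence is at most $u^q(0)+b(\frac12-\frac\theta\pi)$. The infimum of this over $\theta$ is $u^-$. □

**Theorem 3.4.** (i) *A transversal level $v$ is reached with positive probability from all nearby points on at least one side, and $\mathcal U_v$ is almost surely finite on bounded intervals.*

(ii) *A regular level $v$ is reached with positive probability from every point, and $\mathbb P_v(T_v=0)=1$. Almost surely, $\mathcal U_v$ is closed and has no isolated points.*

**Proof.** If $b\ne0$ then (14) shows that $\psi_q(x)\to1$ as $x\to0$ from one side, and that $\psi_q(0)<1$. By Blumenthal's zero–one law, $T>0$ almost surely under $\mathbb P_0$. The successive visits to $0$ therefore form a renewal sequence, possibly terminating.

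If $b=0$ then $\psi_q>0$ and $\psi_q(0)=1$. An isolated point of $\mathcal U$ would be the first visit to $0$ after some rational time, and the strong Markov property excludes this. A point of $\overline{\mathcal U}\setminus\mathcal U$ would be the time of a jump from $0$. There are no such jumps, by (3), because $\mathcal U$ is Lebesgue null. □

## 4. The level set $\mathcal U_v$

If $v$ is regular then $w_t:=\lim_{y\to0+}F_t(v+iy)$ exists and lies in $\mathbb H$ for all $t>0$, by Lemma B.1.

**Theorem 4.1.** *Let $v$ be regular. As $\varepsilon\to0+$, the integral $\int_0^tp_{v+i\varepsilon}(Y_s)\,ds$ converges in $L^2$, locally uniformly in $t$, to a continuous additive functional $\ell^v$, and*

$$u^q(x)=\mathbb E_x\int_0^\infty e^{-qt}\,d\ell^v_t=\int_0^\infty e^{-qt}p_{w_t}(x)\,dt. \tag{15}$$

*Under $\mathbb P_v$, the set $\mathcal U_v$ is the closed range of the inverse of $\ell^v$. This inverse is a subordinator, possibly killed, whose Laplace exponent $\Phi$ satisfies*

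$$\frac1{\Phi(q)}=\frac1\pi\int_0^\infty e^{-qt}\operatorname{Im}\frac1{v-w_t}\,dt.$$

**Proof.** By Lemmas 2.3(ii) and A.1 the convergence holds, uniformly in the starting point, and so does the first equality in (15). A deterministic subsequence converges almost surely for every starting point, so $\ell$ is a continuous additive functional. It is constant on any compact interval where $Y$ stays away from $0$, so $d\ell$ is carried by $\mathcal U$.

If $0<s<t$ then

$$\mathbb E_x[\ell_t-\ell_s]=\lim_{\varepsilon\to0+}\int_s^tp_{F_r(i\varepsilon)}(x)\,dr=\int_s^tp_{w_r}(x)\,dr,$$

by Lemma B.1. Letting $s\to0$ gives the second equality.

Thus $\ell$ is a Markov local time at a point which is regular for itself. The support of such a local time is $\overline{\mathcal U}=\mathcal U$, and its inverse is a subordinator with exponent $1/u^q(0)$ ([7], Section V.3). □

**Theorem 4.2.** *Let $v$ be regular and define $r_q$ by $q\,r_qI_v(r_q)=1$. Then*

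$$\tfrac12\,qr_q\le\Phi(q)\le76\,qr_q\qquad\forall q>0. \tag{16}$$

*If $\overline\alpha(v):=\limsup_{r\to0+}\log I_v(r)/\log r$ and $t>0$ then, $\mathbb P_v$-almost surely,*

$$\dim_H(\mathcal U_v\cap[0,t])=\frac{\alpha(v)}{1+\alpha(v)}\qquad\text{and}\qquad\dim_P(\mathcal U_v\cap[0,t])=\frac{\overline\alpha(v)}{1+\overline\alpha(v)}.$$

*Both dimensions lie in $[0,1/2]$.*

**Proof.** Taking $r=r_q$ in (10) gives $\pi u^q(0)\le6I(r_q)$, which implies the first inequality.

By (15), $\int u^q\,dx=1/q$. Furthermore, $\psi_q=u^q/u^q(0)$, so integrating (13) over $x$ gives $U^qp_z(0)\le u^q(0)$ for all $z$. Lemma 2.2 therefore applies with $M=\pi u^q(0)$. If $r_q\le1/(qM)$ then $I(r_q)\le24M$, and otherwise $I(r_q)=1/(qr_q)<M$. This gives the second inequality.

The Hausdorff and packing dimensions of the range of a subordinator are the lower and upper limits of $\log\Phi(q)/\log q$ as $q\to\infty$ ([13]; [4], Section 5.1). Let $a(r):=\log I(r)/\log r$. Its limit points as $r\to0$ lie in $[0,1]$, since $I(r)\to0$ and $I(r)\ge rI(1)$. By (16),

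$$\frac{\log\Phi(q)}{\log q}=\frac{a(r_q)}{1+a(r_q)}+o(1).$$

Finally, $\liminf a(r)=\alpha(0)$, because $|B(ir)|\le I(r)\le\int_0^r|B(iy)|\,dy/y$. □

**Theorem 4.3.** *Suppose that $I_v(1)<\infty$. Then $\mathcal U_v$ is almost surely bounded if $I_v(\infty)<\infty$, and almost surely unbounded if $I_v(\infty)=\infty$.*

**Proof.** If $I(\infty)<\infty$ then (10), with $r=1/q$, shows that $u^q(0)$ remains bounded as $q\to0$. If $b\ne0$ then $\mathbb P_0(T<\infty)<1$, by (14), so $\mathcal U$ is finite. If $b=0$ then $\Phi(0+)>0$, so the subordinator is killed and its range is bounded.

Now suppose that $I(\infty)=\infty$. Note that $F_t(z)\to\infty$ as $t\to\infty$. Indeed, $\operatorname{Im}F_t(z)$ is strictly increasing, so a finite limit point $z_0$ would lie in $\mathbb H$ and satisfy $\operatorname{Im}F_1(z_0)=\operatorname{Im}z_0$, which is impossible. Hence $qR_q(z,0)\to0$ as $q\to0$. By (11), (12) and dominated convergence, $\liminf_{q\to0}\pi u^q(0)\ge I(r)$ for every $r$, so $u^q(0)\to\infty$.

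By (10),

$$u^q(x)=\int_0^\infty e^{-qt}p_{F_t(i)}(x)\,dt+O(1)\quad\text{as }q\to0,$$

and $p_{F_t(i)}(x)/p_{F_t(i)}(0)\to1$ as $t\to\infty$. Thus $u^q(x)/u^q(0)\to1$, and (14) gives $\mathbb P_x(T<\infty)=1$ for all $x$. The Markov property completes the proof. □

## 5. All levels at once

The null sets above depend on the level. For the Hausdorff dimension this dependence can be removed as follows.

**Theorem 5.1.** *Let $x\in\mathbb R$. Outside a single $\mathbb P_x$-null set, the following hold for every $v\ne x$.*

(i) *If $\alpha(v)\le0$ then $\dim_H\mathcal U_v=0$. If $\alpha(v)>0$ then $\dim_H\mathcal U_v\le\alpha(v)/(1+\alpha(v))$.*

(ii) *If $\alpha(v)>0$ then $\ell^v_t=\lim_{\varepsilon\to0+}\int_0^tp_{v+i\varepsilon}(Y_s)\,ds$ exists for all $t$, and*

$$\dim_H(\mathcal U_v\cap[0,t])=\frac{\alpha(v)}{1+\alpha(v)}\qquad\text{whenever }\ell^v_t>0.$$

**Proof.** (i) Fix $K\in\mathbb N$. It suffices to consider times in $[0,K]$ and levels with $1/K\le|v-x|\le K$. Let $r=2^{-n}$ and let $Z_n$ be the set of $z\in r\mathbb Z+ir$ such that $1/(2K)\le|\operatorname{Re}z-x|\le2K$. For $z\in Z_n$ put

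$$J_z:=[\operatorname{Re}z-r,\operatorname{Re}z+r],\qquad\theta_z:=\tfrac14r|B(z)|,\qquad B^*(z):=\max_{r\le s\le1}|B(\operatorname{Re}z+is)|.$$

By (4), $\theta_z\le c$, and $|A|\le2|A(z)|$ within distance $r/2$ of $z$. If $s\le\theta_z$ then it follows that $|F_s(z)-z|\le r/2$, so $P_sp_z\ge1/(4\pi r)$ on $J_z$.

Let $\tau_1$ be the first time at which $Y$ lies in $J_z$, and let $\tau_{j+1}$ be the first such time from $\tau_j+\theta_z$ onwards. Let $N_z:=\#\{j:\tau_j\le K\}$. Summing the contributions of the intervals $[\tau_j,\tau_j+\theta_z]$ to $U^1p_z$ gives

$$\mathbb E_y[N_z]\le c\,U^1p_z(y)/|B(z)|\qquad\forall y\in\mathbb R. \tag{17}$$

By (6), the right-hand side is at most $cnB^*(z)/|B(z)|$. If $m$ is an integer at least twice this bound then $\mathbb P_x(N_z>km)\le2^{-k}$, by Markov's inequality and the strong Markov property. Take $k=2n$. As $Z_n$ has $O(2^n)$ elements, the Borel–Cantelli lemma shows that, almost surely for all large $n$,

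$$N_z\le cn^2B^*(z)/|B(z)|\qquad\forall z\in Z_n. \tag{18}$$

Call $z\in Z_n$ *bad* if $|B(z)|>r^{-2/3}$. The representation in Remark 1.3 gives $\sum_{z\in Z_n}|B(z)|\le cn/r$. Hence, by (17) and (8),

$$\sum_{z\text{ bad}}\mathbb P_x(N_z\ge1)\le c\sum_{z\text{ bad}}|B(z)|^{-1}\le cr^{4/3}\sum_{z\in Z_n}|B(z)|\le cnr^{1/3}.$$

This is summable in $n$. So, almost surely for all large $n$, no $J_z$ with $z$ bad is visited by time $K$.

Now let $v$ be any level in the chosen range which is visited by time $K$. Compare $v+ir$, for arbitrary small $r$, with a neighbouring grid point, using (4). This shows that $|B(v+ir)|\le cr^{-2/3}$ and that $\mathcal U_v\cap[0,K]$ is covered by at most

$$c\log^2(1/r)\,\frac{\max_{r\le s\le1}|B(v+is)|}{|B(v+ir)|}$$

intervals of length $cr|B(v+ir)|$.

If $|B(v+ir)|$ is unbounded as $r\to0$, choose arbitrarily small $r$ for which the fraction equals $1$. The cover then consists of $c\log^2(1/r)$ intervals of length at most $cr^{1/3}$, so the dimension is $0$. Otherwise $\alpha:=\alpha(v)\ge0$, and $r\to0$ may be chosen so that $|B(v+ir)|=r^{\alpha+o(1)}$. The cover then consists of $r^{-\alpha+o(1)}$ intervals of length $r^{1+\alpha+o(1)}$, as required.

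(ii) Fix $K\in\mathbb N$ and a rational $a\in\,]0,1[$. Let

$$E:=\{v\in[-K,K]:|B(v+iy)|\le Ky^a\ \ \forall y\in\,]0,1]\}\qquad\text{and}\qquad D:=E+i\,]0,1].$$

Given $z,z'\in D$, put $\delta:=|z-z'|$ and integrate the bound in (5) along the polygonal path through $z$, $z+i\delta$, $z'+i\delta$ and $z'$. The middle segment has hyperbolic length at most $1$, so (4) gives $\|U^1(p_z-p_{z'})\|\le c\delta^a$.

Next, (6) with $r=q^{-1/(1+a)}$ gives $\|U^qp_z\|\le cq^{-a/(1+a)}$ for $q\ge1$. (If $\operatorname{Im}z>r$, use $q|R_q|\le1/\operatorname{Im}z$ instead.) Let $\Lambda(z,t):=\int_0^tp_z(Y_s)\,ds$. Taking $q=1/t$ shows that $\sup_y\mathbb E_y[\Lambda(z,t)]\le ct^{a/(1+a)}$ for $t\le1$. By the Markov property, the $n$th moment of an increment of length $t$ is at most $n!$ times the $n$th power of this bound. Together with Lemma A.1, this yields

$$\|\Lambda(z,t)-\Lambda(z',t')\|_{L^n}\le c_n\big(|z-z'|^{a/2}+|t-t'|^{a/(1+a)}\big)$$

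on $D\times[0,K]$, for every $n$.

The expression in brackets is a metric whose covering numbers grow polynomially, and $\Lambda$ is continuous. By Kolmogorov's chaining argument ([16], Chapter 11), $\Lambda$ is almost surely Hölder continuous for this metric, of every order less than $1$. Hence $\ell^v$ exists for all $v\in E$ and is Hölder continuous in $t$ of every order less than $a/(1+a)$.

As in Theorem 4.1, $d\ell^v$ is carried by $\mathcal U_v$. The mass-distribution principle gives $\dim_H(\mathcal U_v\cap[0,t])\ge a/(1+a)$ whenever $\ell^v_t>0$. Every $v$ with $\alpha(v)>a$ belongs to $E$ for all large $K$, so the result follows from (i). □

**Remark 5.2.** For a fixed $v$ with $\alpha(v)>0$, the condition $\ell^v_t>0$ holds almost surely on $\{T_v<t\}$. At exceptional levels which are visited without gaining local time, only the upper bound is asserted.

## 6. Local time

Atoms of $\sigma$ are regular, so $Y$ spends no time at them. Hence $[Y]^c=0$, by Remark 1.2. Let $L^v$ denote the semimartingale local time of $Y$ at $v$. It is continuous and increases only on $\mathcal U_v$ ([20], Chapter IV).

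**Theorem 6.1.** *If $v$ is regular then $L^v=2\sigma(\{v\})\,\ell^v$, and otherwise $L^v=0$. In particular, $L^v$ is non-trivial if and only if $\sigma(\{v\})>0$.*

**Proof.** If $0$ is not regular then $\mathcal U$ is either countable or an interval on which $Y$ is constant. In both cases $L=0$, using Tanaka's formula in the second.

Suppose that $0$ is regular. Choose $g$ supported in $[-1,1]$, equal to $|x|$ near $0$ and smooth elsewhere. For $x\ne0$ define $\mathcal Gg(x)$ by (2), whose integrand is

$$k(x,y)=\partial_x\Big(g[x,y]+\frac y{1+y^2}\,g(x)\Big).$$

If $|y|>2$ then $k$ vanishes for $|x|>1$ and is $O(y^{-2})$ uniformly in $x$. If $|y|\le2$ then $k\ge-c$, because $g+cx^2$ is convex. Moreover $\int|k|\,dx\le c$ for such $y$, because $g[x,y]=\int_0^1g'(y+s(x-y))\,ds$ has total variation in $x$ at most that of $g'$. Thus $\mathcal Gg$ is bounded below and integrable.

If $y\ne0$ then $g[\cdot,y]$ is absolutely continuous and vanishes at infinity, so $\int k\,dx=0$. The function $g[\cdot,0]$ jumps by $2$ at the origin, so $\int k(x,0)\,dx=-2$. Therefore

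$$\int\mathcal Gg\,dx=-2\sigma(\{0\}). \tag{19}$$

Since $[Y]^c=0$, almost every local time vanishes. Apply the Meyer–Itô formula and compensate the jumps by (3). As $\mathcal U$ is Lebesgue null, $g(Y_t)-\int_0^t\mathcal Gg(Y_s)\,ds-L_t$ is a local martingale. Hence so is

$$e^{-t}g(Y_t)+\int_0^te^{-s}(g-\mathcal Gg)(Y_s)\,ds-\int_0^te^{-s}\,dL_s.$$

This is a bounded process minus an increasing one, so it is a uniformly integrable martingale. If $\phi:=U^1(g-\mathcal Gg)-g$ then it follows that

$$\mathbb E_x\Big[\int_S^\infty e^{-s}\,dL_s\,\Big|\,\mathcal F_S\Big]=e^{-S}\phi(Y_S) \tag{20}$$

for every stopping time $S$.

Since $L_T=0$, taking $S=0$ and $S=T$ gives $\phi=\phi(0)\psi_1$, which is a multiple of $u^1$. Now $\int u^1\,dx=1$, and $\int\phi\,dx=2\sigma(\{0\})$ by (19) and the invariance of Lebesgue measure. So $\phi=2\sigma(\{0\})u^1$. By (15) and (20), $\int_0^te^{-s}\,d(L-2\sigma(\{0\})\ell)_s$ is a martingale. It is continuous and of finite variation, so it vanishes. □

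## 7. The jumps

**Theorem 7.1.** *There exists a continuous additive functional $\Theta$ such that, almost surely,*

$$\lim_{\varepsilon\to0+}\varepsilon\,\#\{s\le t:|\Delta Y_s|>\varepsilon\}=2\Theta_t\qquad\forall t\ge0$$

*and the support of $d\Theta$ is the closure of the set of jump times. If $\sigma$ is concentrated at a point $v$ then $2\Theta=L^v$.*

**Proof.** Fix $K=[-n,n]$. For $\varepsilon\in\,]0,1]$ let

$$k_\varepsilon:=\int_Kp_{y+i\varepsilon}\,\sigma(dy)\qquad\text{and}\qquad D^\varepsilon_t:=\int_0^tk_\varepsilon(Y_s)\,ds.$$

*Convergence of $D^\varepsilon$.* If $J$ is an interval of length $\eta\le1$ and $y\in J$ then $\operatorname{Im}A(y+i\eta)\ge\sigma(J)/(2\eta)$. Hence $\int_J|B(y+i\eta)|\,\sigma(dy)\le2\eta$. Covering $K$ with such intervals and using (5),

$$\|\partial_\eta U^1k_\eta\|\le\frac2\pi\sup_x\int_K\frac{|B(y+i\eta)|}{|x-y-i\eta|}\,\sigma(dy)\le c\log(e/\eta).$$

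Thus $\|U^1k_\varepsilon\|\le c$ and $\|U^1(k_\varepsilon-k_{\varepsilon'})\|\le c\sqrt\varepsilon$ for $\varepsilon'<\varepsilon$. By Lemma A.1, $D^\varepsilon$ converges to a continuous increasing process $\Theta^K$, and $\mathbb E_x[(D^\varepsilon_t-\Theta^K_t)^2]\le c_t\sqrt\varepsilon$.

*Counting the jumps.* By (3), and since $Y$ spends no time at atoms of $\sigma$, the process

$$V^\varepsilon_t:=\frac\varepsilon\pi\sum_{s\le t}1_K(Y_s)\frac{(\Delta Y_s)^2}{(\Delta Y_s)^2+\varepsilon^2}$$

has compensator $D^\varepsilon$. Its jumps are at most $\varepsilon$, so

$$\mathbb E_x[(V_t^\varepsilon-D_t^\varepsilon)^2]\le\varepsilon\,\mathbb E_x[D_t^\varepsilon]\le c_t\varepsilon.$$

It follows that $V^\varepsilon_t\to\Theta^K_t$ almost surely along $\varepsilon_j=j^{-4}$. As $V^\varepsilon_t/\varepsilon$ is monotone in both $\varepsilon$ and $t$, and $\varepsilon_{j+1}/\varepsilon_j\to1$, the convergence holds almost surely as $\varepsilon\to0$, for all $t$.

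Paths are locally bounded, so the factor $1_K$ may be removed. The resulting limit $\Theta$ is continuous and additive, and $d\Theta^K\le d\Theta$. Let $(\lambda_j)$ enumerate the numbers $(\Delta Y_s)^{-2}$ for the jump times $s\le t$. We have shown that

$$\xi^{1/2}\sum_j(\xi+\lambda_j)^{-1}\to\pi\Theta_t\quad\text{as }\xi\to\infty.$$

By Karamata's theorem for Stieltjes transforms ([6], Theorem 1.7.4), this is equivalent to $\xi^{-1/2}\#\{j:\lambda_j\le\xi\}\to2\Theta_t$, which is the stated limit. If $\sigma$ is concentrated at $v$ then $\Theta=\sigma(\{v\})\ell^v=L^v/2$, by Theorems 4.1 and 6.1.

*The support.* Clearly $\Theta$ is constant on intervals without jumps. For the converse, it is first shown that

$$\int_{\mathbb R}\mathbb E_x\Big[\int_0^\infty e^{-t}g(Y_t)\,d\Theta^K_t\Big]dx=\int_Kg\,d\sigma \tag{21}$$

for bounded Borel $g$. It suffices to take $g$ continuous.

Along $(\varepsilon_j)$, the measures $e^{-t}dD_t^\varepsilon$ almost surely converge weakly to the atomless measure $e^{-t}d\Theta^K_t$, and their masses are bounded in $L^2$. So the expectation in (21) is the limit of $U^1(gk_\varepsilon)(x)$. Furthermore,

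$$\int U^1(gk_\varepsilon)\,dx=\int gk_\varepsilon\,dx\to\int_Kg\,d\sigma.$$

It remains to dominate $U^1k_\varepsilon$ by an integrable function. It is uniformly bounded and, if $|x-y|\ge1$, then (7) gives

$$\pi U^1p_{y+i\varepsilon}(x)\le|S_1(y+i,x)|+2(x-y)^{-2}.$$

Since $S_1(z,\cdot)=A(z)U^1(f_z^2)$, we have $\int|S_1(y+i,x)|\,dx\le\pi|A(y+i)|$, which is bounded for $y\in K$. This proves (21).

Now let $G:=\{y:\mathbb P_y(\Theta_t>0\ \forall t>0)=1\}$ and $\tau_s:=\inf\{t:\Theta_t>s\}$. The strong Markov property shows that $Y_{\tau_s}\in G$ almost surely on $\{\tau_s<\infty\}$. Changing variables gives $\int1_{G^c}(Y_t)\,d\Theta_t=0$ almost surely, so $\sigma(G^c)=0$ by (21). By (3), every jump therefore lands in $G$. The jump times are exhausted by a sequence of stopping times, so $\Theta$ increases immediately after each of them. □

**Corollary 7.2.** *Almost surely, for every bounded open interval $J\subseteq\mathbb R_+$ which contains a jump time,*

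$$\sum_{s\in J}|\Delta Y_s|^p<\infty\iff p>1.$$

*For all $x\in\mathbb R$ and $t>0$, the sum $\sum_{s\le t}|\Delta Y_s|$ is infinite with positive $\mathbb P_x$-probability. In particular, $Y$ does not have locally summable jumps.*

**Proof.** By Theorem 7.1, the $j$th largest jump in $J$ has size asymptotic to $(2/j)\int_Jd\Theta$, and this integral is positive and finite.

The expected number of jumps before time $t$ is $\mathbb E_x\int_0^tN(Y_s,\mathbb R)\,ds$. This is positive, because $N(y,\mathbb R)$ vanishes only if $\sigma$ is concentrated at $y$, and $Y$ spends no time at such a point. □

## 8. Examples

**Example 8.1.** For the monotone Poisson process, $B(z)=1-1/z$, $\sigma=\delta_1$, $\nu=\delta_0$ and $\beta=0$. The level $0$ is inaccessible, with holding rate $1$. Every level other than $0$ and $1$ is transversal and is visited finitely often. The level $1$ is regular, with $\alpha(1)=\overline\alpha(1)=1$, and $\mathcal U_1$ is compact.

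At this level $w_t=-W_{-1}(-e^{t-1})$, where $W_{-1}$ is the branch of the Lambert function used in [3]. So $p_{w_t}(0)$ and $p_{w_t}(1)$ are the densities $g_\infty$ and $f_J$ of that paper. Their Laplace transforms ([3], Theorem D.1) give

$$\mathbb E_0[e^{-qT_1}]=\frac1{1+q}\qquad\text{and}\qquad\Phi(q)=e^qq^{-q}\,\Gamma(q+1).$$

Only $L^1$ is non-trivial, $L^1_\infty$ is exponential with mean $2$ under $\mathbb P_0$, and $\varepsilon\,\#\{s\le t:|\Delta Y_s|>\varepsilon\}\to L^1_t$. Thus the conclusions of Theorems 6.1 and 7.3 and Corollary 7.5 of [3] are recovered and sharpened.

**Example 8.2.** Let $A(z)=i(-iz)^{-a}$, where $-1<a\le1$, so that $B(iy)=iy^a$. If $a\le0$ then the origin is inaccessible. If $a>0$ then it is regular, and $\mathcal U_0$ is unbounded with dimension $a/(1+a)$. Every dimension in $]0,1/2]$ therefore occurs, but $L^0$ is non-trivial only for $a=1$, which is Azéma's martingale.

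**Example 8.3.** Let $0<d<1$ and let $\sigma$ have compact support, with $\sigma([v-r,v+r])\asymp r^d$ for $v$ in that support and $r\le1$. The Cantor measure is an example. Then $|A(v+iy)|\asymp y^{d-1}$ as $y\to0$ at these points. Hence uncountably many levels are regular, each with dimension $(1-d)/(2-d)$, although every semimartingale local time vanishes.

## Appendix A. A moment inequality

The following is a version of a standard estimate for additive functionals; compare [7], Section V.3.

**Lemma A.1.** *Let $f$ and $g$ be bounded, non-negative Borel functions such that $\|U^qf\|\le M$, $\|U^qg\|\le M$ and $\|U^q(f-g)\|\le\delta$. If $D_t:=\int_0^te^{-qs}(f-g)(Y_s)\,ds$ then*

$$\mathbb E_x\Big[\sup_{t\ge0}|D_t|^{2n}\Big]\le c_n(M\delta)^n\qquad\forall x\in\mathbb R,\ n\in\mathbb N.$$

*The same holds on bounded time intervals without the discount factor, with a constant depending also on $q$ and the interval.*

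**Proof.** Let $k:=f-g$. For any stopping time $S$, the Markov property gives

$$\mathbb E_x[(D_\infty-D_S)^2|\mathcal F_S]=2\,\mathbb E_x\Big[\int_S^\infty e^{-2qs}(k\,U^qk)(Y_s)\,ds\,\Big|\,\mathcal F_S\Big]\le4M\delta.$$

The John–Nirenberg inequality ([10], VI.109) states that if $D$ is continuous and adapted, $D_0=0$ and $\mathbb E[|D_\infty-D_S|\,|\,\mathcal F_S]\le a$ for all $S$, then $\|\sup_t|D_t|\|_{L^n}\le c_na$. This gives the first claim, and the second follows on integrating by parts. □

## Appendix B. A boundary orbit

**Lemma B.1.** *If $v$ is regular then, as $y\to0+$, $F_t(v+iy)$ converges to a point $w_t\in\mathbb H$, locally uniformly for $t\in\,]0,\infty[$.*

**Proof.** As $|x|^{-1}$ is locally $\nu$-integrable and $b=0$,

$$B(z)=\beta z+\int\Big(\frac1{x-z}-\frac1x\Big)\nu(dx).$$

Consider the Koenigs function

$$h(z):=-\frac{\beta z^2}2+\int\Big(\log\Big(1-\frac zx\Big)+\frac zx\Big)\nu(dx).$$

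Then $h'=-B=1/A$ has negative imaginary part, so $h$ is univalent on $\mathbb H$. Also $h\circ F_t=h+t$ and $h(iy)\to0$. It suffices to prove that $]0,\infty[\,\subseteq h(\mathbb H)$, for then $F_t(iy)=h^{-1}(h(iy)+t)\to h^{-1}(t)$.

Let $x_0>0$ be small. If $\nu$ charges every interval $]0,\delta[$ then

$$\lim_{y\to0+}\operatorname{Im}h(x_0+iy)\le-\pi\nu(]0,x_0[)<0.$$

Otherwise $\nu(]0,2x_0[)=0$, so $h$ extends analytically across $x_0$ and is real there, with

$$h'(x_0)=-\beta x_0-\int\frac{x_0}{x(x-x_0)}\,\nu(dx)<0.$$

In both cases $\operatorname{Im}h(x_0+iy)<0$ for small $y$. Symmetrically, $\operatorname{Im}h(-x_0+iy)>0$ for small $y$. By the intermediate-value theorem, $h$ takes real values at points of $\mathbb H$ arbitrarily close to $0$.

Since $\log|1-\zeta|+\operatorname{Re}\zeta\le\min\{2|\zeta|,|\zeta|^2/2\}$, it holds that $\operatorname{Re}h(z)\le c|z|$ near $0$. So, for each $t>0$, the set $h(\mathbb H)$ contains a real number less than $t$. As $h(\mathbb H)$ is invariant under translation to the right, it contains $t$. □
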